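\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\RVE}{{\operatorname{RVE}}}
\newcommand{\sel}{{\operatorname{sel-RVE}}}
\newcommand{\shom}{{\mathsf{hom}}}
\allowdisplaybreaks[2]

\begin{document}

\title[A short analysis of the selection of representative volumes]{A short error analysis for the selection of representative volumes of random materials}
\author{Claude}
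\date{Autonomous unpublished manuscript}

\begin{abstract}
Le~Bris, Legoll, and Minvielle proposed to compute the effective coefficient of a random material on a sample for which a few inexpensive statistical quantities are unusually close to their means. Fischer proved that this selection removes the part of the variance explained by these quantities and creates only a bias of higher order. We give a short proof of his theorem. The multivariate normal approximation theorem behind the original argument is replaced by one elementary identity for the characteristic function, applied repeatedly in separated slabs. The localization of the cell formula is reduced to an elliptic energy estimate. As in the original proof, the only quantitative input from homogenization is the semigroup decay estimate of Gloria and Otto. The resulting bounds are stronger: They involve no condition number, and they allow for stricter selection criteria.
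\end{abstract}

\maketitle

\section{Introduction}

The effective conductivity $a_\shom$ of a random material is commonly approximated by solving the cell problem on a single sample of size $L$, the representative volume element. For a periodized ensemble, the result $a^\RVE$ fluctuates on the scale $L^{-d/2}$, while its mean is accurate to order $L^{-d}$ up to logarithms \cite{GloriaOtto12,GloriaOtto}. It is therefore the variance that limits the accuracy. Building on the special quasirandom structures of materials science \cite{Zunger}, Le~Bris, Legoll, and Minvielle \cite{LLM} reduce the variance by rejecting samples. They fix statistical quantities $\F(a)\in\R^N$, for instance the spatial average of the coefficient field, and accept a sample only if $|\F(a)-\E[\F(a)]|\leq\delta L^{-d/2}$. They analyzed the one-dimensional case. In arbitrary dimension the method was justified by Fischer \cite{Fischer}, and the purpose of the present work is to give a simpler proof of his result.

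\subsection{Informal summary of the results}

Let $a^\sel$ be the approximation computed from an accepted sample, and let $|\rho|^2$ be the fraction of the variance of $a^\RVE$ that is explained by linear regression on $\F(a)$. Up to powers of $\log L$, we show for all $L^{-d/2}\ll\delta\leq1$ that
\begin{itemize}
\item the systematic error of $a^\sel$ is at most $\delta^{-1}L^{-d}$,
\item the variance of $a^\sel$ is at most $(1-(1-\delta^2)|\rho|^2)\Var a^\RVE+\delta^{-1}L^{-3d/2}$.
\end{itemize}
In \cite[Theorem~2]{Fischer} the factor $\delta^{-1}$ is replaced by $\kappa^{3/2}\delta^{-N}$, where $\kappa$ is the condition number of the covariance matrix of $(a^\RVE,\F(a))$. Bounds without $\kappa$ are obtained there only with lower rates in $L$.

\subsection{Outline of the strategy}

The overall plan is that of \cite{Fischer}: Write $a^\RVE$ as a sum with multilevel local dependence, compare $(a^\RVE,\F(a))$ with a Gaussian vector, and condition. Each of the three steps is carried out differently.

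In \cite{Fischer}, the multilevel decomposition is built from the parabolic flow, and its localization requires Gaussian propagation bounds and time regularity for parabolic equations. We use powers of the resolvent instead. They are localized by one weighted energy estimate.

The comparison with a Gaussian is the subject of the companion article \cite{FischerCLT}, which develops Stein's method for multilevel sums in a distance adapted to discontinuous test functions. We need neither this distance nor the solution of Stein's equation. Each slab $J$ of the torus provides a random variable $\xi_J$, depending only on the coefficients near $J$, which may be inserted into the expectation $\E[e^{\ii t\cdot W}]$ without changing its value. For suitable slabs one has $\E|\xi_J|\leq\frac12$. As separated slabs are independent, the characteristic function decays rapidly up to frequencies of almost $L^{d/2}$. A local limit theorem follows by Fourier inversion.

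Finally, before conditioning we add an independent standard Gaussian to the rescaled $a^\RVE$. This leaves the conditional mean unchanged and raises the conditional variance by exactly one. It also makes the covariance matrix nondegenerate, so that $\kappa$ never appears.

\subsection{Relation to earlier work}

The notion of multilevel local dependence, the computation for the conditioned Gaussian, and the grouping of pairs of summands by their higher level in Lemma~\ref{LemmaIdentity} are taken from \cite{Fischer,FischerCLT}. The identity in that lemma, and the resulting differential equation for the characteristic function, go back to Stein \cite{Stein} and Tikhomirov \cite{Tikhomirov}. Gaining a constant factor from each of many separated blocks is a familiar device, used for instance by G\"otze and Hipp \cite{GoetzeHipp} under a conditional Cram\'er condition. Here the gain comes from Stein's identity itself, much like a repeated integration by parts. For Berry--Esseen bounds with a single range of dependence see \cite{CaiShaoZhang,ChenShao,RinottRotar}. These do not directly give the rate needed here, as a summand on a high level may depend on most of the others. Our resolvent formula \eqref{Formula} is a continuous variant of formulas of Gloria and Mourrat \cite{GloriaMourrat} and Mourrat \cite{Mourrat}. No result of \cite{Fischer,FischerCLT} is used in the proofs.

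\smallskip
{\bf Notation.} We measure lengths in units of the range of dependence, that is, $\varepsilon=1$ in the notation of \cite{Fischer}. We write $\|X\|_p:=\E[|X|^p]^{1/p}$, $\Var X$ for the covariance matrix of $X$, $\chi_E$ for the indicator function of $E$, and $\fint$ for an average. For periodic fields, sets and distances are understood in the torus $\R^d/L\mathbb{Z}^d$. Results of \cite{Fischer} are numbered as in its arXiv version.

\section{Main Results}

We consider a random coefficient field $a^{\R^d}:\R^d\to\R^{d\times d}$, not necessarily symmetric, with the following properties.
\begin{itemize}
\item[(A1)] For some $\lambda>0$ we have $a^{\R^d}\xi\cdot\xi\geq\lambda|\xi|^2$ and $|a^{\R^d}\xi|\leq\lambda^{-1}|\xi|$ for all $\xi\in\R^d$.
\item[(A2)] The law of $a^{\R^d}$ is invariant under translations.
\item[(A3)] Restrictions of $a^{\R^d}$ to sets at distance at least $1$ are independent.
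\end{itemize}
A \emph{periodization} is a random field $a$ that satisfies (A1) and the following conditions.
\begin{itemize}
\item[(A3$_a$)] The field $a$ is $L\mathbb{Z}^d$-periodic.
\item[(A3$_b$)] Restrictions of $a$ to subsets of the torus at distance at least $1$ are independent.
\item[(A3$_c$)] On each cube $x+[-\frac L4,\frac L4]^d$, the fields $a$ and $a^{\R^d}$ have the same law.
\end{itemize}
Let $\phi_i$ solve $\nabla\cdot a(e_i+\nabla\phi_i)=0$ on the torus. Let $\nabla\phi_i^{\R^d}$ be the stationary, centered gradient field that solves the same equation for $a^{\R^d}$. Then
\[
a^\RVE e_i:=\fint_{[0,L]^d}a(e_i+\nabla\phi_i)\,dx,\qquad
a_\shom e_i:=\E\big[a^{\R^d}(e_i+\nabla\phi_i^{\R^d})\big].
\]

The statistical quantities are taken from the following class \cite[Definition~6]{Fischer}.

\begin{definition}[Multilevel local dependence]\label{DefMultilevel}
Let $K,B\geq1$ and $\gamma\in(0,2]$. An \emph{index} is a pair $\alpha=(m,y)$ consisting of an integer \emph{level} $0\leq m\leq1+\log_2L$ and a point $y\in2^m\mathbb{Z}^d\cap[0,L)^d$. Set
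\[
U_\alpha:=y+K\log L\,[-2^m,2^m]^d.
\]
A random vector $X$ is a \emph{multilevel sum} if $X=\sum_\alpha X_\alpha$, where $X_\alpha$ is a measurable function of $a|_{U_\alpha}$ and $\|X_\alpha\|_p\leq Bp^{1/\gamma}L^{-d}$ for all $p\geq1$.
\end{definition}

\begin{assumption}[Assumptions and Notation]\label{Ass}
Let $d\geq1$ and $L\geq2$, and let $a$ be a periodization of a field subject to (A1)--(A3). Let $\F=\F(a)\in\R^N$ be a multilevel sum with $K\leq C_0$ and $B\leq C_0(\log L)^{C_0}$, and suppose that
\[
L^{-d}\Id\leq\Var\F\leq C_0L^{-d}\Id.
\]
For $\delta\in(0,1]$, let $a^\sel$ have the law of $a^\RVE$ conditioned on the event
\[
\mathcal{E}:=\big\{|\F-\E[\F]|\leq\delta L^{-d/2}\big\}.
\]
For an entry $a^\RVE_{ij}:=a^\RVE e_i\cdot e_j$ of positive variance, set
\[
|\rho|^2:=\frac{\Cov[a^\RVE_{ij},\F]\cdot(\Var\F)^{-1}\Cov[\F,a^\RVE_{ij}]}{\Var a^\RVE_{ij}},
\qquad r_{\Var,ij}:=\frac{L^{-d}}{\Var a^\RVE_{ij}}.
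\]
\end{assumption}

\begin{theorem}[Error Analysis of the Selection Approach]\label{Main}
There exist $b=b(d,\gamma)$ and $C=C(d,\lambda,\gamma,N,C_0)$ such that, with $\Theta:=C(B\log L)^b$, the following holds under Assumption~\ref{Ass} whenever $\delta\geq\Theta L^{-d/2}$.

\noindent a) The systematic error satisfies
\[
\big|\E[a^\sel]-a_\shom\big|\leq\frac{\Theta}{\delta}L^{-d}.
\]
b) The variance satisfies
\[
1-|\rho|^2-\frac{\Theta\,r_{\Var,ij}}{\delta}L^{-d/2}
\leq\frac{\Var a^\sel_{ij}}{\Var a^\RVE_{ij}}
\leq1-(1-\delta^2)|\rho|^2+\frac{\Theta\,r_{\Var,ij}}{\delta}L^{-d/2}.
\]
c) A sample is accepted with probability $\PP[\mathcal{E}]\geq c(N)C_0^{-N/2}\delta^N$.
\end{theorem}

This contains all four parts of \cite[Theorem~2]{Fischer}. Indeed, since $\delta\geq\delta^N$, the hypothesis $\delta^N\geq CL^{-d/2}(\log L)^C$ made there implies ours. Since $\kappa\geq1$, parts a) and b) there follow. Part d), which asks for $\kappa$-free bounds with $L^{-d/2-d/8}$ and $L^{-d/8}$ in place of $L^{-d}$ and $L^{-d/2}$, follows as well. We have displayed two dependencies that are left implicit in the statement in \cite{Fischer} but occur in its proof: the power of $B$, which is absorbed there in the power of $\log L$, and the factor $C_0^{-N/2}$ in c).

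The accompanying estimate on outliers is recovered too. Its proof, in Section~\ref{SectionTails}, is not needed for Theorem~\ref{Main}.

\begin{theorem}[Moderate Deviations]\label{Tails}
Under the assumptions of Theorem~\ref{Main} there is $\beta=\beta(\gamma)>0$ such that, for all $s\geq0$ and a standard Gaussian $\mathcal{N}_1$,
\begin{align*}
&\PP\Big[|a^\sel_{ij}-a_{\shom,ij}|\geq\big(s\sqrt{1-|\rho|^2}+\delta\big)\sqrt{\Var a^\RVE_{ij}}+L^{-d/2-\beta}\Big]
\\&\qquad\leq\Big(1+\frac{C}{\delta^NL^\beta}\Big)\PP[|\mathcal{N}_1|\geq s]+\frac{C}{\delta^N}\exp(-L^\beta).
\end{align*}
\end{theorem}

If $s\geq1$ and $x:=\delta/(s\sqrt{1-|\rho|^2})\leq1$, the square of the threshold is at most $s^2\big((1+3x)(1-|\rho|^2)\Var a^\RVE_{ij}+CL^{-d-\beta/2}\big)$, because $L^d\Var a^\RVE_{ij}$ is bounded by a power of $\log L$. This gives \cite[Theorem~3]{Fischer}. The exponent $\beta$ depends on $\gamma$, as it does in the estimate \cite[Theorem~5]{FischerCLT} from which that theorem is derived.

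\section{Strategy of the proof and intermediate results}

From now on we abbreviate $\tau:=L^{-d/2}$, and $s\lesssim t$ means $s\leq C(B\log L)^bt$ with $C$ and $b$ as in Theorem~\ref{Main}. Their values may change from line to line. By enlarging the constant in the hypothesis $1\geq\delta\geq\Theta\tau$, we may assume that $L$ is as large as we wish. In particular, a quantity $\lesssim1$ is smaller than any fixed positive power of $L$.

The first ingredient is the structure of the cell formula, which is proved in Section~\ref{SectionPDE}. Up to the values of the parameters, its first assertion is part of \cite[Proposition~7]{Fischer}.

\begin{proposition}\label{PropRVE}
For $L\geq C(d,\lambda)$, each entry of $a^\RVE$ is a multilevel sum with parameters $K=C(d,\lambda)$, $\gamma=\frac12$, and $B=C(d,\lambda)(\log L)^{5d+4}$. Moreover, $|\E[a^\RVE]-a_\shom|\leq C(d,\lambda)L^{-d}(\log L)^{5d+4}$.
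\end{proposition}

Increasing $K$ and decreasing $\gamma$ if necessary, we use the same $K$ and $\gamma\leq\frac12$ for $\F$ and $a^\RVE$. We set $\nu:=\frac12+\frac1\gamma$.

Attach to the points $y\in\mathbb{Z}^d\cap[0,L)^d$ independent standard Gaussians $g_y$, independent of $a$. A random variable \emph{lives on} a set $U$ if it is a function of $a|_U$ and $(g_y)_{y\in U}$. Variables living on sets at mutual distance at least $1$ are jointly independent. We call $X=\sum_\alpha X_\alpha$ a \emph{normalized sum} if each $X_\alpha$ is centered, lives on $U_\alpha$, and satisfies $\|X_\alpha\|_p\lesssim p^{1/\gamma}\tau$ for all $p\geq1$. For a set $I$ of indices we write $X_I:=\sum_{\alpha\in I}X_\alpha$.

The second ingredient, proved in Section~\ref{SectionLLT}, is a local limit theorem.

\begin{proposition}\label{PropLLT}
Let $X$ be a normalized sum with values in $\R^n$, $n=N+1$, and with $\Var X=\Id$. On an extension of the probability space there is a random vector $\tilde X$ with a density $\tilde\varphi$ such that
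\[
\|X-\tilde X\|_p\lesssim p^\nu\tau\quad\text{for all }p\geq2,\qquad\sup_{\R^n}|\tilde\varphi-\varphi|\lesssim\tau,
\]
where $\varphi$ is the standard Gaussian density.
\end{proposition}

We shall repeatedly use square root cancellation in the following form. Here $4U_\alpha$ is the cube with the same center as $U_\alpha$ and four times its side length.

\begin{lemma}\label{LemmaCancel}
If each $V_\alpha$ is centered and lives on $4U_\alpha$, then for $p\geq2$
\[
\Big\|\sum_\alpha V_\alpha\Big\|_p\lesssim\sqrt p\,\Big(\sum_\alpha\|V_\alpha\|_p^2\Big)^{1/2}.
\]
In particular, a normalized sum satisfies
\begin{equation}\label{Cancel}
\|X_I\|_p\lesssim p^\nu\tau\,|I|^{1/2}\qquad\text{and}\qquad\|X\|_p\lesssim p^\nu.
\end{equation}
\end{lemma}
\begin{proof}
There are at most $C\log L$ levels. Each cube $4U_\alpha$ is within distance $1$ of at most $C(\log L)^d$ such cubes of its own level. A greedy coloring thus splits the indices into $\lesssim1$ classes, each consisting of independent variables. On each class apply the Marcinkiewicz--Zygmund inequality $\|\sum V_\alpha\|_p\leq C\sqrt p\,\|(\sum|V_\alpha|^2)^{1/2}\|_p$, followed by Minkowski's inequality in $L^{p/2}$. For the last bound, note that there are at most $CL^d$ indices.
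\end{proof}

\section{Justification of the selection approach}\label{SectionMain}

\begin{proof}[Proof of Theorem~\ref{Main}]
{\bf Step 1: Reduction to identity covariance.} Fix $i,j$ and set $\Sigma:=L^d\Var\F$,
\[
Y:=\tau^{-1}\big(a^\RVE_{ij}-\E[a^\RVE_{ij}]\big),\qquad
X':=\tau^{-1}\Sigma^{-1/2}(\F-\E[\F]),\qquad v:=\E[YX'].
\]
Then $\Var X'=\Id$ and $|v|^2=|\rho|^2\Var Y$. The residual $R:=Y-v\cdot X'$ is uncorrelated with $X'$ and has variance $(1-|\rho|^2)\Var Y$. By Assumption~\ref{Ass} and Proposition~\ref{PropRVE}, $X'$ and $Y$ are normalized sums. Hence $|v|^2\leq\Var Y\lesssim1$ by \eqref{Cancel}, and $R$ is a normalized sum as well.

Let $\zeta$ be the sum of all $g_y$ divided by the square root of their number. It is both a normalized sum and a standard Gaussian independent of $a$. With $\sigma^2:=1+\Var R$, the vector
\[
X=(X_0,X'):=\big(\sigma^{-1}(R+\zeta),X'\big)
\]
satisfies the assumptions of Proposition~\ref{PropLLT}. We have $Y+\zeta=f(X)$ for $f(x):=\sigma x_0+v\cdot x'$. Furthermore, $\mathcal{E}=\{X'\in\mathcal{O}\}$ for the ellipsoid $\mathcal{O}:=\{|\Sigma^{1/2}x'|\leq\delta\}$, which lies between the centered balls of radii $\delta/\sqrt{C_0}$ and $\delta$.

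{\bf Step 2: Comparison with a Gaussian.} Let $Z=(Z_0,Z')$ be a standard Gaussian in $\R^{1+N}$. We claim that
\begin{equation}\label{Compare}
\big|\E[f(X)^l\chi_{\mathcal{O}}(X')]-\E[f(Z)^l\chi_{\mathcal{O}}(Z')]\big|\lesssim\tau\delta^{N-1}\qquad\text{for }l=0,1,2.
\end{equation}
By Markov's inequality with $p=Nd\log L+2$, there is $1\leq\Lambda\lesssim1$ such that the event
\[
\Omega_0:=\big\{|X|\leq\Lambda,\ |Z|\leq\Lambda,\ |X-\tilde X|\leq\Lambda\tau\big\}
\]
fails with probability at most $\tau^{2N}$. Set $F(x):=f(x)^l\chi_{\{|x_0|\leq2\Lambda\}}\chi_{\mathcal{O}}(x')$, so that $|F|\lesssim1$. On $\Omega_0$ we have $f(Z)^l\chi_{\mathcal{O}}(Z')=F(Z)$ and
\[
\big|f(X)^l\chi_{\mathcal{O}}(X')-F(\tilde X)\big|\lesssim\chi_{\{|\tilde X_0|\leq2\Lambda\}}\big(\tau\chi_{\mathcal{O}}(\tilde X')+\chi_{\mathcal{S}}(\tilde X')\big),
\]
where $\mathcal{S}$ is the shell in which $|\Sigma^{1/2}x'|$ differs from $\delta$ by at most $\sqrt{C_0}\Lambda\tau$. Our lower bound on $\delta$ allows us to assume $\sqrt{C_0}\Lambda\tau\leq\delta$, whence $|\mathcal{S}|\lesssim\tau\delta^{N-1}$. As $|\mathcal{O}|\leq C\delta^N$ and $\tilde\varphi\lesssim1$, the right-hand side has expectation $\lesssim\tau\delta^{N-1}$. By the Cauchy--Schwarz inequality, the complement of $\Omega_0$ contributes $\lesssim\tau^N\leq\tau\delta^{N-1}$ to each of the expectations involved. Finally,
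\[
|\E[F(\tilde X)]-\E[F(Z)]|\leq\sup|\tilde\varphi-\varphi|\int|F|\,dx\lesssim\tau\delta^N.
\]
This proves \eqref{Compare}.

{\bf Step 3: Conditioning.} We have $\PP[Z'\in\mathcal{O}]\geq c(N)C_0^{-N/2}\delta^N$. For $\delta\geq\Theta\tau$, the error in \eqref{Compare} with $l=0$ is at most half of this quantity, which proves c). Since $Z_0$ is independent of $Z'$, and $\mathcal{O}$ is symmetric and contained in the ball of radius $\delta$,
\[
\E[f(Z)\mid Z'\in\mathcal{O}]=0,\qquad
\sigma^2\leq\E[f(Z)^2\mid Z'\in\mathcal{O}]\leq\sigma^2+\delta^2|v|^2\lesssim1.
\]
Dividing \eqref{Compare} by $\PP[\mathcal{E}]$ and using the case $l=0$ once more, we see that these two conditional moments differ by $\lesssim\tau/\delta$ from
\[
\E[f(X)\mid\mathcal{E}]=\E[Y\mid\mathcal{E}]\qquad\text{and}\qquad\E[f(X)^2\mid\mathcal{E}]=\E[Y^2\mid\mathcal{E}]+1,
\]
respectively. In particular $|\E[a^\sel_{ij}]-\E[a^\RVE_{ij}]|\lesssim\tau^2/\delta$, and a) follows from Proposition~\ref{PropRVE}. Moreover, up to an error $\lesssim\tau/\delta$, the conditional variance of $Y$ lies between $\Var R$ and $\Var R+\delta^2|v|^2$. Division by $\Var Y=1/r_{\Var,ij}$ gives b).
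\end{proof}

\section{A local limit theorem for sums with multilevel dependence}\label{SectionLLT}

Write $\alpha\sim\alpha'$ if $\dist(U_\alpha,U_{\alpha'})<1$, and denote the level of $\alpha$ by $m(\alpha)$. Counting lattice points gives
\begin{equation}\label{Count}
\#\{\alpha':\alpha'\sim\alpha\}\lesssim2^{m(\alpha)d}\qquad\text{and}\qquad\sum_\alpha2^{m(\alpha)d}\lesssim L^d.
\end{equation}

\begin{lemma}\label{LemmaIdentity}
Let $W$ be a normalized sum in $\R^n$ and let $D_\alpha:=\sum_{\alpha'\sim\alpha}W_{\alpha'}$. For a set $I$ of indices and $t\in\R^n$, define
\[
r_I:=\sum_{\alpha\in I}W_\alpha e^{-\ii t\cdot D_\alpha}-W_I+\ii\,\E[W_I\,(t\cdot W)].
\]
If $G$ is integrable and lives at distance at least $1$ from $\bigcup_{\alpha\in I}U_\alpha$, then
\begin{equation}\label{Identity}
\E\Big[Ge^{\ii t\cdot W}\big(W_I+r_I-\ii\,\E[W_I\,(t\cdot W)]\big)\Big]=0.
\end{equation}
Moreover, there is $\eta$ with $\tau\leq\eta\lesssim\tau$ such that $\E|r_I|\leq\eta(|t|+|t|^2)$ for all $I$ and $t$.
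\end{lemma}
\begin{proof}
For $\alpha\in I$, the centered variable $W_\alpha$ is independent of $(G,W-D_\alpha)$. This proves \eqref{Identity}. It also shows that $\E[W_I\,(t\cdot W)]=\E[V]$ for $V:=\sum_{\alpha\in I}W_\alpha\,(t\cdot D_\alpha)$, so that
\[
r_I=\sum_{\alpha\in I}W_\alpha\big(e^{-\ii t\cdot D_\alpha}-1+\ii t\cdot D_\alpha\big)-\ii\,(V-\E[V]).
\]
By \eqref{Cancel} and \eqref{Count}, any partial sum of $D_\alpha$ has $L^4$ norm $\lesssim\tau2^{m(\alpha)d/2}$. The first sum above therefore has $L^1$ norm $\lesssim|t|^2\tau^3\sum_\alpha2^{m(\alpha)d}\lesssim|t|^2\tau$.

The variable $V$ is a sum over pairs of neighboring indices. Assign each pair to its member of higher level, and to its first member in case of a tie. This gives $V=\sum_\alpha V_\alpha$ with
\[
V_\alpha:=\chi_I(\alpha)\,W_\alpha\sum_{\substack{\alpha'\sim\alpha\\m(\alpha')\leq m(\alpha)}}t\cdot W_{\alpha'}
\;+\;(t\cdot W_\alpha)\sum_{\substack{\alpha'\sim\alpha,\ \alpha'\in I\\m(\alpha')<m(\alpha)}}W_{\alpha'}.
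\]
Here $V_\alpha$ lives on $4U_\alpha$ and $\|V_\alpha\|_2\lesssim|t|\tau^22^{m(\alpha)d/2}$. Lemma~\ref{LemmaCancel} and \eqref{Count} yield $\|V-\E[V]\|_2\lesssim|t|\tau^2L^{d/2}=|t|\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLLT}]
{\bf Step 1: Slabs.} Cut the torus into $M$ slabs $\{(j-1)\ell\leq x_1<j\ell\}$ of width $\ell:=L/M$. Discard all indices with $K2^m\log L>\ell/10$, and let $W$ be the sum of the remaining $X_\alpha$. We identify an interval $J\subset\{1,\ldots,M\}$ with the set of remaining indices whose point $y$ lies in one of the slabs $j\in J$.

A single slab contains at most $CL^d/M$ remaining indices, so $\E|W_{\{j\}}|^2\lesssim1/M$ by \eqref{Cancel}. Hence we may fix $3\leq M\lesssim1$ such that
\[
\E|W_{\{j\}}|^2\leq\epsilon:=(\log L)^{-2}\qquad\text{for all }j.
\]
Only $C(M\log L)^d\lesssim1$ indices have been discarded. By \eqref{Cancel},
\begin{equation}\label{Drop}
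\|X-W\|_p\lesssim p^\nu\tau\qquad\text{and thus}\qquad|\Var W-\Id|\lesssim\tau.
\end{equation}
Let $\hat J$ be the $\frac25\ell$-neighborhood of the union of the slabs in $J$. It contains the cubes $U_\alpha$, $\alpha\in J$, and all remaining cubes that neighbor them. So $W_J$ and $r_J$ live on $\hat J$. If two intervals are disjoint and not adjacent modulo $M$, the corresponding sets $\hat J$ have distance at least $\ell/5\geq1$.

{\bf Step 2: Decay at high frequencies.} Set $T:=\epsilon/(3\eta)$. Let $J_0$ be a single slab and let $G$ be an integrable variable living on $\hat J_0$. We claim that
\begin{equation}\label{Decay}
\big|\E[Ge^{\ii t\cdot W}]\big|\leq C(1+|t|)^{-n-4}\,\E|G|\qquad\text{for }|t|\leq T.
\end{equation}
Write $t=s\theta$ with $s=|t|$ and $|\theta|=1$, and let $k$ be the integer part of $\min\{s^2/1024,\,1/(24\epsilon)\}$. As $s\leq L^{d/2}$, we have $2^{-k}\leq C(1+s)^{-n-4}$. It thus suffices to bound the left-hand side of \eqref{Decay} by $2^{3-k}\E|G|$, and we may assume $k\geq4$.

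The covariances $c_J:=\E[(\theta\cdot W_J)(\theta\cdot W)]$ are additive in $J$, and their total is at least $\frac12$ by \eqref{Drop}. Since only adjacent slabs are correlated,
\[
|c_{\{j\}}|\leq3\epsilon\leq\frac1{8k}\qquad\text{and}\qquad\E[(\theta\cdot W_J)^2]\leq c_J+2\epsilon.
\]
Go through the slabs in order, and close an interval as soon as its covariance reaches $1/(8k)$. This produces at least $2k$ consecutive intervals with
\[
\frac1{8k}\leq c_J\leq\frac1{4k},\qquad\text{and hence}\qquad\E[(\theta\cdot W_J)^2]\leq\frac1k.
\]
Keep the second, the fourth, and so on, omitting those that contain $J_0$ or are adjacent to it. We obtain intervals $J_1,\ldots,J_{k-3}$ such that $\hat J_0,\hat J_1,\ldots,\hat J_{k-3}$ have mutual distance at least $1$. For each of them define
\[
\xi_J:=\frac{\theta\cdot(W_J+r_J)}{\ii s\,c_J}.
\]
This variable lives on $\hat J$, and by the choice of $k$ and $T$
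\[
\E|\xi_J|\leq\frac{8k}{s}\big(k^{-1/2}+2\eta s^2\big)\leq\frac{8\sqrt k}{s}+16k\eta T\leq\frac12.
\]
The $\theta$-component of \eqref{Identity} states that $\E[G'e^{\ii t\cdot W}]=\E[G'\xi_Je^{\ii t\cdot W}]$ for every integrable $G'$ living at distance at least $1$ from $\hat J$. We apply this successively to $J_1,\ldots,J_{k-3}$. By independence of the factors,
\[
\big|\E[Ge^{\ii t\cdot W}]\big|=\big|\E[G\,\xi_{J_1}\cdots\xi_{J_{k-3}}e^{\ii t\cdot W}]\big|\leq\E|G|\prod_{l=1}^{k-3}\E|\xi_{J_l}|\leq2^{3-k}\,\E|G|.
\]

{\bf Step 3: The characteristic function.} Let $\psi(t):=\E[e^{\ii t\cdot W}]$. Summing \eqref{Identity} with $G=1$ over all slabs, we get
\[
\nabla\psi(t)+t\psi(t)=(\Id-\Var W)\,t\,\psi(t)-\ii\sum_{j=1}^M\E[r_{\{j\}}e^{\ii t\cdot W}].
\]
By \eqref{Drop} and by \eqref{Decay}, applied to $G=1$ and to the components of $r_{\{j\}}$, the right-hand side is $\lesssim\tau(1+|t|)^{-n-2}$ for $|t|\leq T$. Integrating along rays from $\psi(0)=1$ gives
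\begin{equation}\label{CF}
\big|\psi(t)-e^{-|t|^2/2}\big|\lesssim\tau\int_0^{|t|}\frac{e^{(s^2-|t|^2)/2}}{(1+s)^{n+2}}\,ds\lesssim\frac{\tau}{(1+|t|)^{n+1}}\qquad\text{for }|t|\leq T.
\end{equation}

{\bf Step 4: Fourier inversion.} Set $h:=T^{-1}\log L$, so that $\tau\leq h\lesssim\tau$. Define $\tilde X:=W+hZ$ with an independent standard Gaussian $Z$. The bound on $X-\tilde X$ follows from \eqref{Drop}. The characteristic function of $\tilde X$ is $\psi(t)e^{-h^2|t|^2/2}$, and therefore
\[
\sup|\tilde\varphi-\varphi|\leq\int_{|t|\leq T}\big|\psi(t)-e^{-|t|^2/2}\big|\,dt+2\int_{|t|>T}e^{-h^2|t|^2/2}\,dt+\int h^2|t|^2e^{-|t|^2/2}\,dt.
\]
The three terms are $\lesssim\tau$ by \eqref{CF}, at most $Ch^{-n}e^{-(\log L)^2/4}\leq C\tau$, and at most $Ch^2$, respectively.
\end{proof}

\section{The multilevel structure of the cell formula}\label{SectionPDE}

In this section, constants depend only on $d$ and $\lambda$, and we write $A:=-\nabla\cdot a\nabla$. We use the following estimate, which is also the input of \cite{Fischer}. It is the case of exponential moments in the cited corollary.

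\begin{theorem}[{Gloria and Otto \cite[Corollary~4]{GloriaOtto}}]\label{GO}
Let $a=a^{\R^d}$ satisfy (A1)--(A3), and let $u$ solve $\partial_tu+Au=0$ with $u(0)=\nabla\cdot(ae_i)$. Then for all $t\geq1$, $x\in\R^d$, and $p\geq1$,
\[
\bigg\|\Big(\fint_{B_{\sqrt t}(x)}|\nabla u(t)|^2\Big)^{1/2}\bigg\|_p\leq Cp\,t^{-1-d/4}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{PropRVE}]
{\bf Step 1: Iterated massive correctors.} Let $a$ be any field on $\R^d$ satisfying (A1), and let $\mu\in(0,1]$. For $y\in\R^d$ and small $c>0$, set $\omega(x):=e^{-c\sqrt\mu|x-y|}$. Testing the equation $(\mu+A)w=\mu f+\nabla\cdot g$ with $\omega w$ gives
\begin{equation}\label{Energy}
\int\omega\,(\mu w^2+|\nabla w|^2)\,dx\leq C\int\omega\,(\mu f^2+|g|^2)\,dx.
\end{equation}
As usual, this yields existence and uniqueness among functions that are uniformly locally in $H^1$. In this class we define $w_k=w_k^\mu$ by
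\[
(\mu+A)w_1=\nabla\cdot(ae_i),\qquad(\mu+A)w_{k+1}=\mu w_k\qquad(k\leq2d+1).
\]
The functions $w_k^*$ are defined likewise with the transpose $a^*$ and the direction $e_j$; all estimates below hold for them too. By uniqueness, $w_k$ is periodic or stationary if $a$ is. Iterating \eqref{Energy} gives $\int\omega(\mu w_k^2+|\nabla w_k|^2)\leq C\mu^{-d/2}$.

For an index $\alpha=(m,y)$ let $Q_\alpha:=y+[0,2^m)^d$, and let $\mu\in[4^{-m},4^{1-m}]\cap(0,1]$. Let $\tilde a$ be a field satisfying (A1) that coincides with $a$ on $U_\alpha$, with associated functions $\tilde w_k$. Then
\begin{align*}
(\mu+A)(w_1-\tilde w_1)&=\nabla\cdot(a-\tilde a)(e_i+\nabla\tilde w_1),\\
(\mu+A)(w_{k+1}-\tilde w_{k+1})&=\mu(w_k-\tilde w_k)+\nabla\cdot(a-\tilde a)\nabla\tilde w_{k+1}.
\end{align*}
The terms containing $a-\tilde a$ vanish on $U_\alpha$. Outside of $U_\alpha$ we have $\omega\leq L^{-cK/2}\omega^{1/2}$. Iterating \eqref{Energy}, and using the previous bound with $c/2$ in place of $c$, we obtain $\int\omega|\nabla(w_k-\tilde w_k)|^2\leq CL^{-cK/2}\mu^{-d/2}$. Since $\omega\geq1/C$ on $Q_\alpha$, we may fix $K=K(d,\lambda)$ such that
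\begin{equation}\label{Local}
\fint_{Q_\alpha}|\nabla w_k|^2\leq C\qquad\text{and}\qquad\fint_{Q_\alpha}|\nabla(w_k-\tilde w_k)|^2\leq CL^{-4d}.
\end{equation}

{\bf Step 2: A formula for the effective coefficient.} Let $\langle\cdot\rangle$ denote the average over the torus if $a$ is periodic, and the expectation if $a=a^{\R^d}$. Set
\[
q_\mu:=a\Big(e_i+\sum_{k=1}^{2d}\nabla w_k-2d\,\nabla w_{2d+1}\Big)\cdot e_j,\qquad
h_\mu:=2d(2d+1)\,a\nabla w_{d+1}\cdot\nabla w_{d+1}^*.
\]
We claim that in both cases
\begin{equation}\label{Formula}
\langle a(e_i+\nabla\phi_i)\cdot e_j\rangle=\langle q_1\rangle-\int_0^1\langle h_\mu\rangle\,\frac{d\mu}{\mu}.
\end{equation}
With $R_\mu:=(\mu+A)^{-1}$ we have $w_k=\mu^{k-1}R_\mu^k\,\nabla\cdot(ae_i)$, and therefore $\mu\partial_\mu w_k=(k-1)w_k-kw_{k+1}$. The sum in $q_\mu$ telescopes and leaves
\[
\mu\partial_\mu q_\mu=-2d(2d+1)\,a\nabla z\cdot e_j,\qquad z:=w_{2d+1}-w_{2d+2}.
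\]
Note that $(\mu+A)z=Aw_{2d+1}$. Testing the equation for $w_1^*$ with $z$, and then moving $d$ factors $\mu R_\mu$ to the other side, we find
\[
-\langle a\nabla z\cdot e_j\rangle=\langle w_1^*\,(\mu+A)z\rangle=\langle w_1^*\,A(\mu R_\mu)^dw_{d+1}\rangle=\langle a\nabla w_{d+1}\cdot\nabla w_{d+1}^*\rangle.
\]
Thus $\mu\partial_\mu\langle q_\mu\rangle=\langle h_\mu\rangle$. As $\mu\to0$ we have $\langle\mu w_1^2+|\nabla w_1-\nabla\phi_i|^2\rangle\to0$; this is the classical construction of the corrector \cite{PapanicolaouVaradhan}. The energy estimate $\langle\mu w_{k+1}^2+|\nabla w_{k+1}|^2\rangle\leq C\langle\mu w_k^2\rangle$ then shows that $\nabla w_k\to0$ for $k\geq2$. Hence $\langle q_\mu\rangle$ tends to the left-hand side of \eqref{Formula}, which proves the claim.

{\bf Step 3: Decay.} Let $a=a^{\R^d}$, and let $Q$ be a cube with side length between $\mu^{-1/2}$ and $2\mu^{-1/2}$. We show that for $p\geq2$
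\begin{equation}\label{Small}
\bigg\|\Big(\fint_Q|\nabla w_{d+1}|^2\Big)^{1/2}\bigg\|_p\leq Cp\,\mu^{d/4}.
\end{equation}
The function $u$ of Theorem~\ref{GO} is the time derivative of the solution $U$ of $\partial_tU+AU=\nabla\cdot(ae_i)$, $U(0)=0$. Taking Laplace transforms gives
\[
w_{d+1}=-\int_0^\infty k'(t)U(t)\,dt,\qquad k(t):=\frac{(\mu t)^d}{d!}e^{-\mu t}.
\]
Split $k=k_1+k_2$ by a fixed smooth cutoff, with $k_1$ supported in $[0,2]$ and $k_2$ in $[1,\infty)$. Testing the equation for $U$ with $e^{-|x-y|}U$ and using Gronwall's inequality, we get $\int_0^2\fint_Q|\nabla U|^2\leq C$. So $k_1$ contributes at most $C\mu^d$ to \eqref{Small}. The part of $w_{d+1}$ that comes from $k_2$ equals $\int k_2u\,dt$. Covering $Q$ by balls of radius $\sqrt t$, which costs a factor $C(1+\mu t)^{d/4}$, we bound its contribution by Theorem~\ref{GO} by
\[
Cp\int_1^\infty(\mu t)^de^{-\mu t}(1+\mu t)^{d/4}\,t^{-1-d/4}\,dt\leq Cp\,\mu^{d/4}.
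\]

{\bf Step 4: The decomposition.} From now on $a$ is the periodized field. Let $m_*$ be the largest integer with $K2^{m_*}\log L\leq L/4$, and set $\mu_*:=4^{-m_*}\leq C(\log L/L)^2$. For the indices $\alpha=(m,y)$ with $m\leq m_*$ define
\[
Y_\alpha(a):=L^{-d}\int_{Q_\alpha\cap[0,L)^d}
\begin{cases}
q_1\,dx&\text{if }m=0,\\[1mm]
\displaystyle\Big(-\int_{4^{-m}}^{4^{1-m}}h_\mu\,\frac{d\mu}{\mu}\Big)\,dx&\text{if }m\geq1.
\end{cases}
\]
By \eqref{Formula},
\begin{equation}\label{Split}
a^\RVE_{ij}=\sum_{m(\alpha)\leq m_*}Y_\alpha(a)+\mathcal{R},\qquad\mathcal{R}:=-\int_0^{\mu_*}\fint_{[0,L]^d}h_\mu\,dx\,\frac{d\mu}{\mu}.
\end{equation}
Let $a_\alpha$ be equal to $a$ on the cube $U_\alpha\subset\R^d$ and to $\Id$ elsewhere, and set $X_\alpha:=Y_\alpha(a_\alpha)$. This is a function of $a|_{U_\alpha}$.\footnote{It is continuous in $L^1(U_\alpha)$. By the Lusin--Souslin theorem it is then also Borel measurable for the weaker topology of $H$-convergence used in \cite{Fischer}.} By \eqref{Local} we have $|X_\alpha-Y_\alpha(a)|\leq CL^{-2d}$, and the same holds for $a^{\R^d}$.

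By (A3$_c$), the law of $a_\alpha$ is the same for $a$ and $a^{\R^d}$. Using \eqref{Local} twice, we conclude that \eqref{Small} also holds for the periodized field, for $Q=Q_\alpha$ with $m\leq m_*$ and $\mu$ as in Step~1. For $m\geq1$, the Cauchy--Schwarz inequality now gives
\[
\|X_\alpha\|_p\leq CL^{-d}\,|Q_\alpha|\,p^2\,2^{-md}+CL^{-2d}\leq Cp^2L^{-d}.
\]
For $m=0$ the same bound follows from \eqref{Local}.

To estimate $\mathcal{R}$, write $[w]:=(\fint_{[0,L]^d}|\nabla w|^2)^{1/2}$. The $w_k$ have mean zero, and for such functions Poincar\'e's inequality gives $[R_\mu w]\leq CL^2[w]$. For $\mu\leq\mu_*$, the resolvent identity yields
\[
w_{d+1}^\mu=(\mu/\mu_*)^d\big(1+(\mu_*-\mu)R_\mu\big)^{d+1}w_{d+1}^{\mu_*},
\]
and hence $[w^\mu_{d+1}]\leq C(\mu/\mu_*)^d(\log L)^{2d+2}[w_{d+1}^{\mu_*}]$. Covering the torus by the cubes $Q_\alpha$ of level $m_*$ and applying \eqref{Small}, we arrive at
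\begin{equation}\label{Remainder}
\|\mathcal{R}\|_p\leq Cp^2(\log L)^{4d+4}\mu_*^{d/2}\leq Cp^2(\log L)^{5d+4}L^{-d}.
\end{equation}
On the top level there is a single index, and its cube $U_\alpha$ covers the torus. We assign to it the variable $\mathcal{R}+\sum_{m(\alpha)\leq m_*}(Y_\alpha(a)-X_\alpha)$, which also obeys the final bound in \eqref{Remainder}. All other $X_\alpha$ are set to zero. This is the desired decomposition.

{\bf Step 5: The systematic error.} Since $X_\alpha$ has the same law for both ensembles, $|\E[Y_\alpha(a)]-\E[Y_\alpha(a^{\R^d})]|\leq CL^{-2d}$. By stationarity and \eqref{Formula} for $a^{\R^d}$,
\[
\sum_{m(\alpha)\leq m_*}\E[Y_\alpha(a^{\R^d})]=a_{\shom,ij}+\int_0^{\mu_*}\E[h_\mu(a^{\R^d})]\,\frac{d\mu}{\mu}.
\]
The last integral is at most $C\mu_*^{d/2}$ in absolute value by \eqref{Small}. Taking the expectation in \eqref{Split} and using \eqref{Remainder} completes the proof.
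\end{proof}

\section{Moderate deviations}\label{SectionTails}

We use Bernstein's blocking to reduce Theorem~\ref{Tails} to a classical fact about independent summands, namely Zaitsev's inequality \cite[Theorem~1.1]{Zaitsev} combined with Strassen's coupling theorem. It states the following. Let $S$ be a sum of independent centered vectors in $\R^n$, each of norm at most $\vartheta$, and let $\vartheta'>0$. Then $S$ can be coupled with a standard Gaussian $Z$ such that
\[
\PP\big[|S-(\Var S)^{1/2}Z|>\vartheta'\big]\leq C(n)\exp\big(-c(n)\vartheta'/\vartheta\big).
\]

\begin{proof}[Proof of Theorem~\ref{Tails}]
We keep the notation of Section~\ref{SectionMain}, except that now $X:=(R,X')$. Set $\beta:=1/(32\nu)$.

{\bf Step 1: Coupling.} Cut the torus into $\lceil L^{1/2}\rceil^d$ congruent cubes $Q$. Let $S_Q$ be the sum of those $X_\alpha$ for which $U_\alpha\subset Q$ has distance at least $1$ from $\partial Q$. The $S_Q$ are independent and have at most $CL^{d/2}$ terms each, and $\lesssim L^{d-1/2}$ indices are left over. By \eqref{Cancel}, each $S_Q$ as well as $X-\sum_QS_Q$ has $L^p$ norm $\lesssim p^\nu L^{-1/4}$. Taking $p=L^{2\beta}$, we see that each of these variables exceeds $L^{-1/8}$ in norm with probability at most $\exp(-L^{2\beta})$.

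Let $S$ be the sum of the variables $S_Q\chi_{\{|S_Q|\leq L^{-1/8}\}}$ minus its expectation. Then $\|X-S\|_2\lesssim L^{-1/4}$, and $|X-S|\leq2L^{-1/8}$ outside of an event of probability $C\exp(-L^\beta)$. In particular
\[
|(\Var S)^{1/2}-(\Var X)^{1/2}|\leq|\Var S-\Var X|^{1/2}\lesssim L^{-1/8}.
\]
Apply Zaitsev's inequality with $\vartheta=2L^{-1/8}$ and $\vartheta'=L^{-1/16}$. Note that $|Z|\leq L^{1/32}$ except with probability $C\exp(-L^\beta)$, and that $(\Var X)^{1/2}Z=(\sqrt{\Var R}\,Z_0,Z')$. With $u:=3L^{-1/16}$ we obtain
\[
\PP\big[|X-(\sqrt{\Var R}\,Z_0,Z')|>u\big]\leq C\exp(-L^\beta).
\]

{\bf Step 2: Conclusion.} By Proposition~\ref{PropRVE}, on $\mathcal{E}$ we have
\[
\tau^{-1}|a^\RVE_{ij}-a_{\shom,ij}|\leq|R|+\delta\sqrt{\Var Y}+u.
\]
Suppose that $\mathcal{E}$ occurs and that the threshold in Theorem~\ref{Tails} is reached. As $L^{-\beta}\geq3u$, we then have $|R|\geq s\sqrt{\Var R}+2u$. Unless the coupling fails, it follows that $|Z_0|\geq s$ and $|\Sigma^{1/2}Z'|\leq\delta+\sqrt{C_0}\,u$. These two events are independent. By \eqref{Compare} with $l=0$, the second has probability at most $\PP[\mathcal{E}]+Cu$. Dividing by $\PP[\mathcal{E}]\geq c\delta^N$ yields the assertion.
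\end{proof}

\end{document}
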